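\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\advance\oddsidemargin by-0.5in
\advance\evensidemargin by-0.5in
\advance\textwidth by1.0in

\begin{document}
\title{A Darboux theorem for the primitive forms of $SU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

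\begin{abstract}
We classify, for $n\ge5$, the closed differential forms that are linearly
equivalent at every point to a primitive bi-invariant form
$\tr(g^{-1}dg)^{2m+1}$ of degree at least $5$ on $SU(n)$. Below the top
degree $2n-1$, closedness alone forces such a form to be parallel, so that
it is locally an invariant form on $SU(n)$, on $SL(n,\C)/SU(n)$ or on flat
space. In the top degree the Amitsur--Levitzki identity creates further
solutions. We show that all of them arise from matrix Riccati equations.
We also determine all pairs $(n,m)$, $n\ge3$, for which closed implies
parallel.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\section*{Introduction}

By the theorem of Darboux, a closed two-form which is non-degenerate at
every point has a single local model. For forms of higher degree there is
no general statement of this kind. One has to fix a linear type, that is,
a $GL$-orbit of alternating forms, and ask for the local models of closed
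forms of that type. This is the Darboux problem of multisymplectic
geometry; see \cite{CIL,RW}. If the stabiliser of the linear type is
compact, the form determines a Riemannian metric, and the first question is
whether a closed form has to be parallel. The answer is yes for the
four-form of $Spin(7)$ and no for the three-form of $G_2$; see \cite{Br}.
By a theorem of Swann \cite{Sw}, it is yes for the quaternionic four-form
in dimension at least $12$.

Compact simple Lie groups supply a basic family of linear types, namely
their primitive bi-invariant forms. For $SU(n)$ these are the forms
$\tr(g^{-1}dg)^{2m+1}$ with $1\le m\le n-1$. The first is the Cartan
three-form and the second is the Wess--Zumino--Witten five-form. The
geometry modelled on the forms of $SU(3)$ was introduced by Hitchin
\cite{Hi} and developed by Witt \cite{Wi}. The work closest to ours is that
of L\^e \cite{Le}, who studied manifolds modelled on the Cartan three-form
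of any compact simple Lie algebra, together with the higher multisymplectic
forms which they carry and the consequences of their being closed. As far
as we know, it has not been decided for any $n\ge4$ and $m\ge2$ whether a
closed form of the corresponding type must be parallel. The present paper
solves the Darboux problem for all $n\ge5$ and all $m\ge2$.

Theorem~\ref{thm:main1} deals with the range $2\le m\le n-2$. It says that
in this range a closed form is parallel. No coclosedness, completeness or
curvature condition is assumed. It follows that there are three local
models up to scale, and that the only compact simply connected manifold
carrying such a form is $SU(n)$. The proof rests on a computation in the
exterior algebra of $\Sl_n$: we find all syzygies with quadratic
coefficients among the partial derivatives of a primitive form. The
computation is done by restricting highest weight vectors to block
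triangular matrices, where they factor through the diagonal blocks.

In the top degree $m=n-1$ there is exactly one more family of syzygies, and
it comes from the Amitsur--Levitzki identity. Theorem~\ref{thm:main2}
integrates the resulting structure equations. The closed forms are obtained
from
$$
 \tr\bigl(\xi(Z)^{-1}dZ\bigr)^{2n-1},\qquad \xi(Z)=a+bZ+Zb^*+ZcZ,
$$
a form on Hermitian matrices $Z$, by restriction to a hypersurface
transverse to the Riccati flow $\dot Z=\xi(Z)$.

For $m=1$, and for $n=3,4$, we give closed forms which are not parallel.
This shows that the range in Theorem~\ref{thm:main1} is exact, but we do
not classify the closed forms in those cases. Simple Lie algebras of other
types are not treated.

\tableofcontents

\section{Primitive forms and their stabilisers}

We begin with the linear algebra of the forms in question. Throughout the
paper, $n\ge3$ and $1\le m\le n-1$.

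\subsection{The generic matrix of one-forms}

Let $\g=\Sl_n(\C)$, and let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior
algebra of $\g^*$. Wedge signs are usually omitted. The matrix entries
$\theta_{ij}\in\g^*$ form a traceless matrix $\Theta=(\theta_{ij})$. We
write $E_{ij}$ for the matrix units. For matrices $U$, $V$ of forms of
degrees $k$, $l$ one has $\tr UV=(-1)^{kl}\tr VU$. In particular,
$\tr\Theta^{2k}=0$ for $k\ge1$. The primitive invariants of $\g$ are the
non-zero forms
$$
 p_m=\tr\Theta^{2m+1};
$$
see \cite{Ko58}. We use the Amitsur--Levitzki theorem in the formulation of
Rosset \cite{Ro}: \emph{every $n\times n$ matrix $\psi$ of one-forms
satisfies $\psi^{2n}=0$}. For the role of the powers of $\Theta$ as
covariants, see \cite{DPP}.

\subsection{The map $\Psi_m$}

If $\psi$ is a matrix of differential one-forms on a manifold, then
\begin{equation}\label{eq:d}
 d\tr\psi^{2m+1}=(2m+1)\tr(d\psi\,\psi^{2m}).
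\end{equation}
This leads us to the $\g$-module map
$$
 \Psi_m\colon\Lambda^2\otimes\gl_n\to\Lambda^{2m+2},\qquad
 \Psi_m(T)=\tr(T\Theta^{2m}).
$$
By the rule for traces, the kernel of $\Psi_m$ contains the submodule
$$
 \mathcal K=\{A\Theta+\Theta A+\beta\cdot1\mid
 A\in\Lambda^1\otimes\gl_n,\ \beta\in\Lambda^2\}.
$$
For a constant matrix $X$ we have
\begin{equation}\label{eq:X}
 \Psi_m(\Theta X\Theta)=-\tr(X\Theta^{2m+2}),
\end{equation}
which is zero when $m=n-1$.

\subsection{The stabiliser}

Let $\HH$ be the real space of Hermitian $n\times n$ matrices, and let
$\HH_0\cong\su(n)$ be its traceless part. On matrices of forms,
$(UV)^*=(-1)^{kl}V^*U^*$. It follows that $\ii^mp_m$ is a real form on
$\HH_0$.

The Lie algebra of the stabiliser of the Cartan three-form in $GL(\su(n))$,
$n\ge3$, is $\ad\su(n)$; see \cite{Ka,Le}. The same holds for the other
primitive forms. This is presumably known, and we include a short proof.

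\begin{lemma}\label{lem:stab}
The stabiliser of $\ii^mp_m$ in $GL(\HH_0)$ has Lie algebra $\ad\su(n)$ and
preserves the inner product $\tr XY$.
\end{lemma}

\begin{proof}
Put $\mathfrak k=\su(n)$ and $N=\dim\mathfrak k$, and identify
$\mathfrak k$ with its dual. Let $\delta$ be the Chevalley--Eilenberg
differential and $\partial$ its adjoint. Both vanish on invariant forms,
and $\delta\partial+\partial\delta$ is a multiple of the Casimir operator
\cite{Kz}. Let $\kappa$ be its eigenvalue on the adjoint module, so that
$|\delta x|^2=\kappa|x|^2$ for $x\in\mathfrak k$.

Take an invariant $k$-form $p$ of norm one, $3\le k\le N$. Consider the
invariant quadratic forms $q_1(x)=|\iota_xp|^2$ on $\mathfrak k$ and
$q_2(\sigma)=|\iota_\sigma p|^2$ on $\bigwedge^2\mathfrak k$. Their traces
are $k$ and $\binom k2$. Hence $q_1(x)=\nu|x|^2$ with $\nu=k/N$. Since
$\iota_{\delta x}p=\partial\iota_xp$ and $\delta\iota_xp=0$, we get
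$q_2(\delta x)=\kappa\nu|x|^2=\nu|\delta x|^2$. The orthogonal complement
of $\delta\mathfrak k$ in $\bigwedge^2\mathfrak k$ is an irreducible real
module of dimension $N(N-3)/2\ne N$. So $q_2$ is a multiple $\lambda$ of
the squared norm on this complement, and the trace of $q_2$ gives
$\lambda=k(k-3)/N(N-3)$.

A matrix $B\in\gl(\mathfrak k)$ acts by
$Bp=\sum B_{ac}\,e_a\wedge\iota_cp$, where $(e_a)$ is an orthonormal basis.
Therefore
$$
 |Bp|^2=\sum B_{ac}B_{ac'}\langle\iota_cp,\iota_{c'}p\rangle
 -\sum B_{ac}B_{a'c'}\langle\iota_{a'}\iota_cp,\iota_a\iota_{c'}p\rangle
$$
depends on $p$ only through $(\nu,\lambda)$, and does so linearly. The unit
Cartan form $\omega_3$ has $(\nu,\lambda)=(3/N,0)$, and the volume form has
$(\nu,\lambda)=(1,1)$. Thus
$$
 |Bp|^2=\tfrac N3(\nu-\lambda)\,|B\omega_3|^2+\lambda\,(\tr B)^2 .
$$
If $k<N$, then $\nu>\lambda\ge0$. So $Bp=0$ implies $B\omega_3=0$, that is,
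$B\in\ad\mathfrak k$.

An element of the stabiliser normalises $\ad\mathfrak k$, hence multiplies
the inner product by a constant. The constant is $1$ because a non-zero
form of positive degree is preserved.
\end{proof}

\section{Forms of primitive type on a manifold}

This section sets up the geometric problem and quotes the two theorems from
differential geometry that we need.

\subsection{Adapted coframes}

Let $M$ be a connected smooth manifold of dimension $n^2-1$. A smooth
$(2m+1)$-form $\varphi$ on $M$ is \emph{of type $p_m$} if at each point
some linear isomorphism of the tangent space with $\HH_0$ identifies
$\varphi$ with $\ii^mp_m$. Locally we can then write
$$
 \varphi=\ii^m\tr\theta^{2m+1},
$$
where $\theta$ is a smooth $\HH_0$-valued coframe. We call such a coframe
\emph{adapted}. By Lemma~\ref{lem:stab}, all adapted coframes induce the
same Riemannian metric. We say that $\varphi$ is \emph{parallel} if it is
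parallel for the Levi-Civita connection of this metric. By the same lemma,
this holds if and only if, in any adapted coframe,
\begin{equation}\label{eq:par}
 d\theta=-A\theta-\theta A
\end{equation}
for some $\su(n)$-valued one-form $A$. Note that \eqref{eq:d} and
\eqref{eq:par} give $d\tr\theta^3=0$. This will be our usual test for
showing that a form is not parallel.

At each point, $\theta$ identifies $d\theta$ with an element of
$\Lambda^2\otimes\gl_n$. By \eqref{eq:d}, the form $\varphi$ is closed if
and only if this element lies in $\ker\Psi_m$ at every point. This is the
standard way of comparing closedness with torsion; cf.\ \cite{Br}.

\subsection{Parallel forms}

There are three evident parallel forms of type $p_m$:
\begin{itemize}
\item $\ii^m\tr(dZ)^{2m+1}$ on the flat space $\HH_0$;
\item $\ii^m\tr(-\ii\,g^{-1}dg)^{2m+1}$ on $SU(n)$;
\item $\ii^m\tr(P^{-1}dP)^{2m+1}$ on the space $SL(n,\C)/SU(n)$ of positive
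definite matrices $P$ of determinant one.
\end{itemize}
We refer to their non-zero real multiples as the \emph{symmetric models}.

\begin{proposition}\label{prop:models}
A parallel form of type $p_m$ is locally isomorphic to a symmetric model.
If $M$ is complete and simply connected, the isomorphism is global.
\end{proposition}

\begin{proof}
We use the holonomy theorem of Simons \cite{Si}. It says that if a compact
connected group acts irreducibly on a Euclidean space and is not transitive
on the unit sphere, then every algebraic curvature tensor with values in
its Lie algebra is invariant. This applies to $SU(n)$ acting on $\HH_0$.
The adjoint module occurs once in $\Lambda^2$, so \eqref{eq:par} implies
$$
 dA+A^2=c\,\theta^2
$$
for a real function $c$. The second Bianchi identity gives
$dc\wedge\theta^2=0$. The entry $(\theta^2)_{12}$ is a two-form of rank
$2(n-1)>2$, so $c$ is constant. Hence $M$ is locally symmetric, and
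$(\theta,A)$ satisfies the structure equations of a multiple of the first,
second or third model according as $c=0$, $c>0$ or $c<0$. Both assertions
now follow from Cartan's equivalence theorem for symmetric spaces.
\end{proof}

\subsection{The geometry of Hermitian matrices}

Let $G_0\subset GL(\HH)$ be the group of maps $Z\mapsto gZg^*$ with
$g\in GL(n,\C)$. An $\HH$-valued coframe $\omega$ on a manifold of
dimension $n^2$ defines a $G_0$-structure. This structure has a
torsion-free connection if and only if
\begin{equation}\label{eq:tf}
 d\omega=-B\omega+\omega B^*
\end{equation}
for some $\gl_n(\C)$-valued one-form $B$. By a \emph{Riccati field} we mean
a vector field on $\HH$ of the form
$$
 \xi(Z)=a+bZ+Zb^*+ZcZ,\qquad a,c\in\HH,\quad b\in\gl_n(\C).
$$

\begin{theorem}[see \cite{Oc,Go} and {\cite[3.1 and 4.1]{CS}}]
\label{thm:flat}
Let $n\ge3$.

$(a)$ If $\omega$ satisfies \eqref{eq:tf}, then locally $\omega=g\,dZ\,g^*$
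for an $\HH$-valued coordinate $Z$ and a $GL(n,\C)$-valued function $g$.

$(b)$ The infinitesimal automorphisms of the $G_0$-structure defined by
$dZ$ on a connected open subset of $\HH$ are the Riccati fields.
\end{theorem}

These structures are the parabolic geometries of the $|1|$-grading of
$\su(n,n)$, whose complexification is the Grassmannian grading of type
$(n,n)$. For $n\ge3$ the harmonic curvature of that grading consists of
torsion only \cite[4.1.3]{CS}, which is the reason for $(a)$.

\section{Powers of $\Theta$ on block triangular matrices}

Here we prove the two independence statements on which the computation of
$\ker\Psi_m$ depends. As in Swan's proof of the Amitsur--Levitzki theorem
\cite{Swan}, an entry of $\Theta^l$ is read as a sum over walks of length
$l$ which repeat no edge.

\subsection{Stars}

Let $K$ be a finite index set and $x\in K$. A $K\times K$ matrix is a
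\emph{star} if its non-zero entries lie on the diagonal, in row $x$ or in
column $x$.

\begin{lemma}\label{lem:star}
Let $|K|\ge2$, and let $B$ be the matrix of coordinate one-forms on the
space of traceless stars. Then $(B^s)_{xx}\ne0$ for $0\le s\le2|K|-1$.
\end{lemma}

\begin{proof}
Write $s=2t$ or $s=2t+1$, and choose $Y\subset K\setminus\{x\}$ with
$|Y|=t$. The two-forms $B_{xy}B_{yx}$ commute. Let $w$ be their product
over $y\in Y$. The terms of $(B^s)_{xx}$ whose off-diagonal factor is $w$
add up to
$$
 t!\,w\quad(s=2t),\qquad\qquad
 t!\,\Bigl((t+1)B_{xx}-\sum_{y\in Y}B_{yy}\Bigr)w\quad(s=2t+1).
$$
The linear form in brackets is not a multiple of the trace.
\end{proof}

\subsection{A factorisation formula}

Split $\{1,\dots,n\}$ into non-empty sets $I$, $K$, $J$, and fix $x\in K$.
Let $S(I,K,J)\subset\g$ be the space of traceless matrices whose
$K\times K$ block is a star and whose remaining non-zero entries lie in
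$$
 I\times I,\qquad J\times J,\qquad I\times\{x\},\qquad\{x\}\times J.
$$
Restrict $\Theta$ to this space. Write its diagonal blocks, in the order
$I,K,J$, as $B_h+z_h\cdot1$, $h=1,2,3$, with $B_h$ traceless. The only
linear relation among the one-forms $z_h$ is
$$
 |I|z_1+|K|z_2+|J|z_3=0,
$$
so any two of them are independent. Let $u$ be the column
$(\theta_{ix})_{i\in I}$ and $v$ the row $(\theta_{xa})_{a\in J}$.

The form $z_h$ anticommutes with $B_h$. Hence $(B_h+z_h)^s$ equals $B_h^s$
for even $s$, and $B_h^s+z_hB_h^{s-1}$ for odd $s$. A walk from $j\in I$ to
$b\in J$ passes through the three blocks in order. Therefore, on
$S(I,K,J)$,
\begin{equation}\label{eq:fact}
 (\Theta^l)_{jb}=\sum_{s=(s_1,s_2,s_3)}
 \gamma_s\,(B_1^{s_1}u)_j\,(B_2^{s_2})_{xx}\,(vB_3^{s_3})_b .
\end{equation}
To describe $\gamma_s$, put $e(s)=l-2-s_1-s_2-s_3$. Then $\gamma_s$ is a
sum, with signs independent of $j$ and $b$, of all products of $e(s)$
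distinct forms $z_h$ for which $s_h$ is even. In particular,
$\gamma_s=\pm1$ if $e(s)=0$.

The entries of $B_1$, $B_2$, $B_3$, $u$, $v$ and $(z_h)$ are coordinates on
six complementary subspaces. So the summands of \eqref{eq:fact} have
distinct multidegrees and cannot cancel one another. We call $s$
\emph{admissible} if $\gamma_s\ne0$ and $(B_2^{s_2})_{xx}\ne0$.

\subsection{Two independence lemmas}

\begin{lemma}\label{lem:one}
Let $n\ge4$ and $2\le l\le2n-1$. Let $I$, $J$ be disjoint sets whose union
is a proper subset of $\{1,\dots,n\}$. Suppose that the forms $f_{jb}$,
$(j,b)\in I\times J$, have the same degree and lie in the subalgebra
$\Lambda'$ generated by the $\theta_{ia}$, $(i,a)\in I\times J$. If
$\sum f_{jb}\,(\Theta^l)_{jb}=0$, then all $f_{jb}$ vanish.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda'\otimes\Lambda''$, where $\Lambda''$ is generated by
the other entries of $\Theta$. Let $w_{jb}\in\Lambda''$ be the component of
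$(\Theta^l)_{jb}$ of degree zero in $\Lambda'$. The part of the relation
with lowest degree in $\Lambda'$ reads $\sum f_{jb}\otimes w_{jb}=0$. The
$w_{jb}$ have distinct weights, so it suffices to show that each of them is
non-zero.

Choose $x\notin I\cup J$, and let $K$ be the complement of $\{j,b\}$. The
generators of $\Lambda'$ vanish on $S(\{j\},K,\{b\})$. On this space we
apply \eqref{eq:fact} and Lemma~\ref{lem:star}, with $|K|=n-2$. If
$l\le2n-3$, the triple $(0,l-2,0)$ is admissible. If $l=2n-2$ or $l=2n-1$,
the triple $(0,2n-5,0)$ is admissible, because $\gamma_s$ is then
$\pm z_1\pm z_3$ or $\pm z_1z_3$. In each case the corresponding summand of
\eqref{eq:fact} is non-zero.
\end{proof}

\begin{lemma}\label{lem:two}
Let $n\ge5$, $2\le m\le n-1$, $I=\{1,2\}$, $J=\{n-1,n\}$ and
$K=\{3,\dots,n-2\}$. Then the sixteen forms
$$
 (\Theta^2)_{ia}\,(\Theta^{2m})_{jb},\qquad i,j\in I,\quad a,b\in J,
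$$
have linearly independent restrictions to $S(I,K,J)$.
\end{lemma}

\begin{proof}
On $S(I,K,J)$ we have $(\Theta^2)_{ia}=u_iv_a$. Let $i'$ and $a'$ be the
other elements of $I$ and $J$. By \eqref{eq:fact} with $l=2m$, our form
equals, up to a sign depending only on $i$ and $a$,
$$
 u_1u_2v_{n-1}v_n\sum_s\pm\gamma_s\,
 (B_1^{s_1})_{ji'}\,(B_2^{s_2})_{xx}\,(B_3^{s_3})_{a'b},
$$
where the signs in the sum depend only on $s$. A linear relation among the
sixteen forms is thus the same as a bilinear form $L$ on $\gl_2\times\gl_2$
such that $L(B_1^{s_1},B_3^{s_3})=0$ for every admissible $s$.

Let $B$ be the generic traceless $2\times2$ matrix of one-forms. The values
of the matrix-valued form $B^s$ span the scalar matrices if $s\in\{0,3\}$,
and they span $\Sl_2$ if $s\in\{1,2\}$. To prove $L=0$, it is therefore
enough to find an admissible triple with $(s_1,s_3)$ in each of
$$
 \{1,2\}\times\{1,2\},\qquad\{0,3\}\times\{1,2\},\qquad
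 \{0,3\}\times\{0,3\}.
$$
The fourth product is symmetric to the second. Put $k=2m-2$, so that
$2\le k\le2n-4$.

Suppose $n\ge6$. By Lemma~\ref{lem:star}, $s_2$ may take any value from $0$
to $2n-9\ge3$. The triples with $e(s)=0$ then cover the ranges
$$
 2\le k\le2n-5,\qquad1\le k\le2n-4,\qquad0\le k\le2n-3
$$
for the three sets respectively. This leaves only the first set with
$k=2n-4$. There we take $s=(2,2n-9,2)$, for which
$\gamma_s=\pm z_1\pm z_3\ne0$.

Suppose $n=5$. Then $z_2=-2z_1-2z_3$. We take $s_2=0$ and choose
$(s_1,s_3)$ from the following table.
$$
\begin{array}{c|ccc}
 & k=2 & k=4 & k=6\\ \hline
 \{1,2\}\times\{1,2\} & (1,1) & (2,2) & (2,2)\\
 \{0,3\}\times\{1,2\} & (0,2) & (3,1) & (3,2)\\
 \{0,3\}\times\{0,3\} & (0,0) & (3,0) & (3,3)
\end{array}
$$
In every entry $e(s)\le2$. When $e(s)=1$, we have
$\gamma_s=\pm z_2\pm z_3\ne0$. When $e(s)=2$, we have
$\gamma_s=\pm z_1z_2\pm z_1z_3\pm z_2z_3$, which is an odd integer multiple
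of $z_1z_3$. So all these triples are admissible.
\end{proof}

\section{Closed forms of intermediate degree are parallel}

\subsection{The first main theorem}

\begin{theorem}\label{thm:main1}
Let $n\ge5$ and $2\le m\le n-2$. Then every closed form of type $p_m$ is
parallel, and hence is locally isomorphic to a symmetric model.
\end{theorem}

\begin{proof}
We first determine $\ker\Psi_m$. The top degree is included for use in the
next section.

\begin{proposition}\label{prop:ker}
Let $n\ge5$. Then $\ker\Psi_m=\mathcal K$ for $2\le m\le n-2$, and
$$
 \ker\Psi_{n-1}=\mathcal K+\{\Theta X\Theta\mid X\in\gl_n\}.
$$
\end{proposition}

\begin{proof}[Proof of the proposition]
The spaces on the right are submodules of the respective kernels. So it is
enough to show that they contain every highest weight vector $T$ of the
kernel. We normalise weights so that $\theta_{ij}$ and $E_{ji}$ have weight
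$\varepsilon_i-\varepsilon_j$. Let $\mu=(\mu_1\ge\dots\ge\mu_n)$, with
$\sum\mu_i=0$, be the weight of $T$. Put
$$
 I=\{i\mid\mu_i>0\},\qquad J=\{a\mid\mu_a<0\},\qquad k=\sum_{i\in I}\mu_i.
$$

The module $\Lambda^2\otimes\gl_n$ is a quotient of the space of mixed
tensors of type $(3,3)$ over $\C^n$, and $T$ lifts to a highest weight
vector there. We use two classical facts about mixed tensors; see
\cite{BCH}. First, the tensors of type $(3,3)$ are spanned by those
obtained from traceless tensors of type $(r,r)$, $0\le r\le3$, by inserting
$3-r$ identity tensors. Second, in every highest weight of the traceless
tensors of type $(r,r)$, the positive entries add up to $r$. It follows
that $k\le3$. It also follows that $T$ is a combination of expressions
$\theta_{ia}\theta_{jb}E_{cl}$ in which $3-k$ of the indices $i,j,l$ are
contracted with $3-k$ of the indices $a,b,c$, and the free indices of these
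two groups lie in $I$ and $J$ respectively.

Contractions producing $\tr\Theta$ or $\tr\Theta^2$ give zero, and scalar
matrices lie in $\mathcal K$. The remaining expressions are:
$$
\begin{array}{ll}
 k=0: & \Theta^2;\\[2pt]
 k=1: & E\Theta^2,\quad\Theta E\Theta,\quad\Theta^2E,\quad
        \theta_{1n}\Theta,\qquad\text{where }E=E_{n1};\\[2pt]
 k=2: & (\Theta^2)_{ia}E_{bj},\quad\theta_{ia}E_{bj}\Theta,\quad
        \theta_{ia}\Theta E_{bj};\\[2pt]
 k=3: & \theta_{ia}\theta_{jb}E_{cl}.
\end{array}
$$

\smallskip
\emph{Case $k=0$.} Taking $A=\Theta/2$ shows that $\Theta^2\in\mathcal K$.

\smallskip
\emph{Case $k=1$.} Taking $A=E\Theta$ and $A=\Theta E$ shows that
$E\Theta^2\equiv\Theta^2E\equiv-\Theta E\Theta$ modulo $\mathcal K$. So
$T\equiv c_1\Theta E\Theta+c_2\theta_{1n}\Theta$, and
$$
 0=\Psi_m(T)=-c_1(\Theta^{2m+2})_{1n}+c_2\,\theta_{1n}p_m .
$$
If $m\le n-2$, multiply by $\theta_{1n}$ and apply Lemma~\ref{lem:one} to
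get $c_1=0$. If $m=n-1$, the first term vanishes. In both cases
$c_2\theta_{1n}p_m=0$. The one-forms annihilating $p_m$ form a submodule of
the irreducible module $\g^*$. This submodule is zero, because $p_m$ is
non-zero and of degree less than $\dim\g$. So $c_2=0$, and $T$ lies in the
required space.

\smallskip
\emph{Case $k=2$.} We may enlarge $I$ and $J$ to $\{1,2\}$ and $\{n-1,n\}$.
Taking $A=\theta_{ia}E_{bj}$ shows that the last two expressions agree
modulo $\mathcal K$. Thus $T$ is congruent to a combination of the first
two, with coefficients $c_{iajb}$ and $c'_{iajb}$ satisfying
$$
 \sum c_{iajb}\,(\Theta^2)_{ia}(\Theta^{2m})_{jb}
 +\sum c'_{iajb}\,\theta_{ia}(\Theta^{2m+1})_{jb}=0 .
$$
The second sum vanishes on $S(I,K,J)$, so $c=0$ by Lemma~\ref{lem:two}.
Then $c'=0$ by Lemma~\ref{lem:one} with $l=2m+1$.

\smallskip
\emph{Case $k=3$.} Now $T$ lies in
$\bigwedge^2(\C^I\otimes\C^J)\otimes(\C^I\otimes\C^J)$, and we show that
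$\Psi_m(T)\ne0$. If $|I|+|J|<n$, this is Lemma~\ref{lem:one} with $l=2m$.
The decomposition
$$
 \textstyle\bigwedge^2(\C^I\otimes\C^J)=
 (S^2\C^I\otimes\bigwedge^2\C^J)\oplus(\bigwedge^2\C^I\otimes S^2\C^J)
$$
excludes $|I|=|J|=3$. Hence the only remaining possibility is $n=5$, with
$\mu=(2,1,-1,-1,-1)$ or its dual. The automorphism $X\mapsto-X^t$
interchanges these two cases and preserves $\ker\Psi_m$, so we consider the
first. By the same decomposition, this highest weight has multiplicity one.
Up to a scalar,
$$
 T=\sum_{a,b,c\in J}\epsilon_{abc}\,\theta_{1a}
 (\theta_{1b}E_{c2}-\theta_{2b}E_{c1}),\qquad J=\{3,4,5\}.
$$
Restrict $\Psi_m(T)$ to the matrices with zero entries in $J\times I$ and
in $\{2\}\times J$. Let $U$ and $V$ be the diagonal blocks of $\Theta$, of
sizes $2$ and $3$. On this subspace
$(\Theta^{2m})_{2c}=\sum_s\sum_{e\in J}
(U^s)_{21}\theta_{1e}(V^{2m-1-s})_{ec}$. Since $U^4=0$, we obtain
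$$
 \Psi_m(T)=2\,\theta_{13}\theta_{14}\theta_{15}
 \sum_{s=1}^{3}(-1)^s(U^s)_{21}\tr V^{2m-1-s}.
$$
One has $(U^2)_{21}=\theta_{21}(\theta_{11}-\theta_{22})$ and
$(U^3)_{21}=\theta_{21}\theta_{11}\theta_{22}$. For $m=3,4$ only $s=2$
contributes, and this term is non-zero because $\tr V^3$ and $\tr V^5$ are
non-zero on $\Sl_3$. For $m=2$ we use $\tr V=-\theta_{11}-\theta_{22}$ and
find that the sum is
$$
 (U^2)_{21}\tr V-3(U^3)_{21}=-5\,\theta_{21}\theta_{11}\theta_{22}\ne0 .
$$
So the kernel has no highest weight vector with $k=3$.
\end{proof}

We return to the theorem. Let $\varphi$ be closed and let $\theta$ be an
adapted coframe. By the proposition,
$$
 d\theta=-A\theta-\theta A+\beta\cdot1 .
$$
The forms $A$ and $\beta$ can be chosen smoothly, by fixing a right inverse
of the constant linear map $(A,\beta)\mapsto-A\Theta-\Theta A+\beta\cdot1$
onto $\mathcal K$. Taking traces gives $\beta=0$. The matrix $d\theta$ is
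Hermitian and $(A\theta+\theta A)^*=-(A^*\theta+\theta A^*)$, so $A$ may be
replaced by $(A-A^*)/2$. The scalar part of $A$ contributes nothing and may
be dropped. We have arrived at \eqref{eq:par}, and
Proposition~\ref{prop:models} completes the proof.
\end{proof}

\begin{corollary}
Let $n\ge5$ and $2\le m\le n-2$. If a compact simply connected manifold $M$
carries a closed form $\varphi$ of type $p_m$, then there is a
diffeomorphism $M\to SU(n)$ which takes $\varphi$ to a bi-invariant form.
\qed
\end{corollary}

\subsection{The Cartan three-form}\label{sub:cartan}

The conclusion of Theorem~\ref{thm:main1} fails for $m=1$ and every
$n\ge3$. On $SU(n)$ put $\theta=-\ii\,g^{-1}dg$, so that
$d\theta=-\ii\theta^2$. Let $\theta_+$, $\theta_0$, $\theta_-$ be the
strictly upper triangular, diagonal and strictly lower triangular parts of
$\theta$, and put
$$
 \alpha_+=\tr\theta_+^2\theta_-,\qquad\alpha_-=\tr\theta_+\theta_-^2,
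 \qquad\alpha_0=\tr\theta_0(\theta_+\theta_-+\theta_-\theta_+).
$$
Then $\tr\theta^3=3(\alpha_++\alpha_-+\alpha_0)$. The two-form
$\tr\theta_+\theta_-$, which corresponds to the standard classical
$r$-matrix, satisfies $d\tr\theta_+\theta_-=\ii(\alpha_+-\alpha_-)$. For
real $t\ne0$ choose $z\in\C$ with $z^2\bar z=1+\ii t$. The coframe
$\theta'=z\theta_++|z|^{-2}\theta_0+\bar z\theta_-$ has
$$
 \tr\theta'^{\,3}=\tr\theta^3+3t\,d\tr\theta_+\theta_- .
$$
So $\varphi'=\ii\tr\theta'^{\,3}$ is a closed form of type $p_1$,
cohomologous to $\varphi=\ii\tr\theta^3$.

If $\varphi'$ were parallel, Proposition~\ref{prop:models} would give a
diffeomorphism of $SU(n)$ taking it to $\lambda\varphi$ for some $\lambda$.
A diffeomorphism acts on $H^3(SU(n),\mathbb Z)=\mathbb Z$ by $\pm1$, so
$\lambda=\pm1$, and the two metrics would have equal volume. But the ratio
of the volumes is $|z|^{(n-1)(n-2)}>1$.

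\subsection{The five-form of $SU(4)$}\label{sub:pf}

The conclusion also fails for $(n,m)=(4,2)$. Identify $\su(4)$ with
$\so(6)$. Up to a factor, its only invariant five-form is the transgression
$q$ of the Pfaffian. Write $\Pf(\cdot,\cdot,\cdot)$ for the polarised
Pfaffian and $\vartheta$ for the generic skew-symmetric matrix of
one-forms. By \cite[Theorem 73]{Ko97}, $\iota_Xq$ is a fixed non-zero
multiple of $\Pf(X,\vartheta^2,\vartheta^2)$. We claim that
\begin{equation}\label{eq:pf}
 \Pf(\vartheta X\vartheta,\vartheta^2,\vartheta^2)=0
 \qquad\text{for all symmetric }X.
\end{equation}
Adjoin odd variables $e_1,\dots,e_6$, and consider the commuting elements
$y_k=\sum_ae_a\vartheta_{ak}$. Since
$\sum e_ae_b(\vartheta X\vartheta)_{ab}=\pm\sum X_{kl}y_ky_l$, the left
side of \eqref{eq:pf} is the coefficient of $e_1\cdots e_6$ in a
homogeneous polynomial of degree six in the $y_k$. Such polynomials are
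spanned by the powers $(\sum v_ky_k)^6$. Each of these vanishes, because
the relation $v^t\vartheta v=0$ makes the six entries of $\vartheta v$
linearly dependent. This proves \eqref{eq:pf}.

Now let $s$ be a non-scalar positive diagonal matrix, and take the coframe
$\vartheta=s(g^{-1}dg)s$ on $SO(6)$. It satisfies
$d\vartheta=-\vartheta s^{-2}\vartheta$, so $q(\vartheta)$ is closed by
\eqref{eq:pf}. On the other hand,
$d\tr\vartheta^3=3\tr(s^{-2}\vartheta^4)$. The matrix $\vartheta^4$ is
symmetric and traceless. It is non-zero, since $\tr\vartheta^7$ is a
primitive form of $\so(6)$. Traceless symmetric matrices form an
irreducible module, so $d\tr\vartheta^3\ne0$. Thus $q(\vartheta)$ is not
parallel.

\section{The top degree and Riccati equations}

It remains to consider $m=n-1$, where Proposition~\ref{prop:ker} leaves
room for torsion. We first construct closed forms with such torsion, and
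then prove that the construction gives all closed forms.

\subsection{The forms $\Phi_\xi$}

Let $\xi$ be a Riccati field. On the open subset of $\HH$ where $\xi(Z)$ is
positive definite, put
$$
 \psi=\xi(Z)^{-1}dZ,\qquad\Phi_\xi=\ii^{\,n-1}\tr\psi^{2n-1}.
$$

\begin{proposition}\label{prop:ric}
Let $n\ge3$. The form $\Phi_\xi$ is closed, and its restriction to any
hypersurface transverse to $\xi$ is of type $p_{n-1}$. If
$\xi=1+bZ+Zb^*$ and $b-b^*$ is not scalar, then the restriction to a
neighbourhood of $0$ in $\HH_0$ is not parallel.
\end{proposition}

\begin{proof}
With $w=b+Zc$ we have $d\xi=w\,dZ+dZ\,w^*$. Hence
$d\psi=-\xi^{-1}w\xi\,\psi^2-\psi w^*\psi$, and \eqref{eq:d} gives
\begin{equation}\label{eq:ric}
 d\tr\psi^{2j+1}=(2j+1)\tr\bigl((w^*-\xi^{-1}w\xi)\,\psi^{2j+2}\bigr).
\end{equation}
For $j=n-1$ this is zero by the Amitsur--Levitzki theorem.

The Hermitian coframe $\omega=\xi^{-1/2}dZ\,\xi^{-1/2}$ is conjugate to
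$\psi$ and satisfies $\omega(\xi)=1$. Its traceless part $\theta$ therefore
restricts to a coframe on any hypersurface transverse to $\xi$. Since
$\omega^2=\theta^2$ and $\tr\theta^{2j}=0$, we have
$\tr\theta^{2j+1}=\tr\psi^{2j+1}$ for $j\ge1$. So the restriction of
$\Phi_\xi$ is of type $p_{n-1}$, and $\theta$ is adapted to it.

In the situation of the last assertion, \eqref{eq:ric} gives
$d\tr\theta^3=3\tr((b^*-b)\Theta^4)$ at the origin. The matrix $\Theta^4$
is traceless, and it is non-zero because $p_2\ne0$. By irreducibility its
values span $\g$. Hence $d\tr\theta^3\ne0$.
\end{proof}

Together with Theorem~\ref{thm:main1} and the examples of \ref{sub:cartan}
and \ref{sub:pf}, this settles the question of parallelism in all cases.

\begin{corollary}
Let $n\ge3$ and $1\le m\le n-1$. All closed forms of type $p_m$ are
parallel if and only if $n\ge5$ and $2\le m\le n-2$. \qed
\end{corollary}

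\subsection{The second main theorem}

\begin{theorem}\label{thm:main2}
Let $n\ge5$. A form of type $p_{n-1}$ is closed if and only if it is
locally isomorphic to the restriction of $\Phi_\xi$, for some Riccati field
$\xi$, to a hypersurface transverse to $\xi$.
\end{theorem}

\begin{proof}
One implication is contained in Proposition~\ref{prop:ric}. For the other
we add one dimension and present $M$ as a quotient by an infinitesimal
symmetry. This follows the pattern of the Jones--Tod correspondence
\cite{JT} in four-dimensional conformal geometry.

Let $\varphi$ be closed and let $\theta$ be an adapted coframe. We apply
Proposition~\ref{prop:ker} and take Hermitian parts, as in the proof of
Theorem~\ref{thm:main1}. This gives
\begin{equation}\label{eq:str}
 d\theta=-A\theta-\theta A+\theta X\theta+\beta\cdot1,
\end{equation}
where $A$ is a skew-Hermitian matrix of one-forms, $X$ is a skew-Hermitian
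matrix of functions, and $\beta$ is a real two-form, all of them smooth.

We show that $\beta$ is closed. Put $A_1=A-\frac12\theta X$ and
$A_2=A-\frac12X\theta$, so that
$d\theta=-A_1\theta-\theta A_2+\beta\cdot1$. Differentiating, we get
$$
 d\beta\cdot1=(dA_1+A_1^2)\,\theta-\theta\,(dA_2+A_2^2)
 -\tfrac12\beta\,(X\theta-\theta X).
$$
The right side has the form $F\theta+\theta F'$, with $F$, $F'$ matrices of
two-forms. By Lemma~\ref{lem:last} below, $d\beta=0$.

Shrinking $M$, we may write $\beta=-d\eta$. On $M\times\R$, with coordinate
$t$ on the second factor, put
$$
 \tau=dt+\eta,\qquad\omega=\theta+\tau\cdot1.
$$
Then $\omega$ is an $\HH$-valued coframe, and
$d\omega=-A\theta-\theta A+\theta X\theta$ by \eqref{eq:str}. Since $\tau$
is a scalar one-form,
$$
 A\omega+\omega A=A\theta+\theta A,\qquad
 \omega X\omega=\theta X\theta+(\tau X)\omega+\omega(\tau X).
$$
Put $B=A+\tau X-\frac12\omega X$, so that $B^*=-A-\tau X+\frac12X\omega$.
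The two identities give
$$
 d\omega=-B\omega+\omega B^* .
$$
By Theorem~\ref{thm:flat}$(a)$, locally $\omega=g\,dZ\,g^*$.

The vector field $\partial/\partial t$ preserves $\omega$. By
Theorem~\ref{thm:flat}$(b)$, in the coordinate $Z$ it is a Riccati field
$\xi$. The equation $\omega(\partial/\partial t)=1$ reads $g\xi g^*=1$. So
$\xi=(g^*g)^{-1}$ is positive definite, and $\omega$ is conjugate to
$g^*g\,dZ=\xi^{-1}dZ$. Consequently
$$
 \varphi=\ii^{\,n-1}\tr\theta^{2n-1}=\ii^{\,n-1}\tr\omega^{2n-1}=\Phi_\xi
$$
on the hypersurface $t=0$, which is transverse to $\xi$.
\end{proof}

\begin{lemma}\label{lem:last}
Let $n\ge5$ and $\gamma\in\Lambda^3$. If $\gamma\cdot1=F\Theta+\Theta F'$
for some $F,F'\in\Lambda^2\otimes\gl_n$, then $\gamma=0$.
\end{lemma}

\begin{proof}
The forms $\gamma$ with this property make up a submodule of $\Lambda^3$.
Its weights lie in the root lattice, so if it is non-zero it contains a
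non-zero vector of weight zero. We may therefore assume that $\gamma$ has
weight zero. Then $\gamma$ is determined by its values on the triples
$$
 (E_{ab},E_{bc},E_{ca}),\qquad(E_{ab},E_{ba},E_{aa}-E_{cc}),\qquad
 (E_{11}-E_{aa},\,E_{11}-E_{bb},\,E_{11}-E_{cc}).
$$
Each triple involves at most four indices, so it misses some index $i$. The
$(i,i)$ entry of the given equation shows that $\gamma$ vanishes on
matrices whose $i$th row and $i$th column are zero. Hence $\gamma=0$.
\end{proof}

\begin{remark}
The form $\Phi_\xi$ is closed and satisfies $\iota_\xi\Phi_\xi=0$, so it
descends to the local space of orbits of $\xi$. The transverse hypersurface
in Theorem~\ref{thm:main2} can therefore be taken to be a hyperplane. Thus,
for $n\ge5$ and $m\ge2$, every closed form of type $p_m$ is real analytic
in suitable coordinates, and its germ is determined up to isomorphism by
finitely many real parameters.
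\end{remark}

\begin{thebibliography}{99}

\bibitem{BCH} G.~Benkart, M.~Chakrabarti, T.~Halverson, R.~Leduc, C.~Lee
and J.~Stroomer, \emph{Tensor product representations of general linear
groups and their connections with Brauer algebras}, J. Algebra \textbf{166}
(1994), 529--567.

\bibitem{Br} R.~L.~Bryant, \emph{Metrics with exceptional holonomy}, Ann.
of Math. \textbf{126} (1987), 525--576.

\bibitem{CIL} F.~Cantrijn, A.~Ibort and M.~de Le\'on, \emph{On the geometry
of multisymplectic manifolds}, J. Austral. Math. Soc. Ser. A \textbf{66}
(1999), 303--330.

\bibitem{CS} A.~\v Cap and J.~Slov\'ak, \emph{Parabolic geometries I},
Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{DPP} C.~De Concini, P.~Papi and C.~Procesi, \emph{The adjoint
representation inside the exterior algebra of a simple Lie algebra}, Adv.
Math. \textbf{280} (2015), 21--46.

\bibitem{Go} A.~B.~Goncharov, \emph{Generalized conformal structures on
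manifolds}, Selecta Math. Soviet. \textbf{6} (1987), 307--340.

\bibitem{Hi} N.~Hitchin, \emph{Stable forms and special metrics}, Contemp.
Math. \textbf{288} (2001), 70--89.

\bibitem{JT} P.~E.~Jones and K.~P.~Tod, \emph{Minitwistor spaces and
Einstein--Weyl spaces}, Classical Quantum Gravity \textbf{2} (1985),
565--577.

\bibitem{Ka} A.~C.~Kable, \emph{The isotropy subalgebra of the canonical
$3$-form of a semisimple Lie algebra}, Indag. Math. (N.S.) \textbf{20}
(2009), 73--85.

\bibitem{Ko58} B.~Kostant, \emph{A theorem of Frobenius, a theorem of
Amitsur--Levitski and cohomology theory}, J. Math. Mech. \textbf{7} (1958),
237--264.

\bibitem{Ko97} B.~Kostant, \emph{Clifford algebra analogue of the
Hopf--Koszul--Samelson theorem, the $\rho$-decomposition
$C(\g)=\mathrm{End}\,V_\rho\otimes C(P)$, and the $\g$-module structure of
$\bigwedge\g$}, Adv. Math. \textbf{125} (1997), 275--350.

\bibitem{Kz} J.-L.~Koszul, \emph{Homologie et cohomologie des alg\`ebres de
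Lie}, Bull. Soc. Math. France \textbf{78} (1950), 65--127.

\bibitem{Le} H.~V.~L\^e, \emph{Geometric structures associated with a
simple Cartan $3$-form}, J. Geom. Phys. \textbf{70} (2013), 205--223.

\bibitem{Oc} T.~Ochiai, \emph{Geometry associated with semisimple flat
homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{152} (1970), 159--193.

\bibitem{Ro} S.~Rosset, \emph{A new proof of the Amitsur--Levitski
identity}, Israel J. Math. \textbf{23} (1976), 187--188.

\bibitem{RW} L.~Ryvkin and T.~Wurzbacher, \emph{An invitation to
multisymplectic geometry}, J. Geom. Phys. \textbf{142} (2019), 9--36.

\bibitem{Si} J.~Simons, \emph{On the transitivity of holonomy systems},
Ann. of Math. \textbf{76} (1962), 213--234.

\bibitem{Swan} R.~G.~Swan, \emph{An application of graph theory to
algebra}, Proc. Amer. Math. Soc. \textbf{14} (1963), 367--373.

\bibitem{Sw} A.~Swann, \emph{Aspects symplectiques de la g\'eom\'etrie
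quaternionique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{308} (1989),
225--228.

\bibitem{Wi} F.~Witt, \emph{Special metrics and triality}, Adv. Math.
\textbf{219} (2008), 1972--2005.

\end{thebibliography}

\end{document}
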